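\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\hW}{\hat{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inv}{\mathcal{L}}

\title{An Area Argument for Scheduling Jobs with\\ Online Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lassota, Lindermayr, Megow, and Schl\"oter proved by dual fitting that a single-machine algorithm for online out-forest precedence constraints is $4\rho$-competitive for the total weighted completion time if every available job receives at least a $1/\rho$ fraction of its proportional share. We give a short proof with the tight constant~$2\rho$. It compares the work that the algorithm and an optimal schedule spend on one set of jobs, and then takes the area of a triangle. It needs no linear program and, unlike the later analysis of J\"ager and Warode, no induction and no auxiliary instance. The same argument recovers their single-machine result for arbitrary precedence graphs, and it extends to out-forests on identical parallel machines.
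\end{abstract}

\section{Introduction}

Many computations reveal their structure only as they run, because the output of one job determines which jobs come next. A scheduler that serves several such computations sees the jobs that are ready. It sees neither their lengths nor the jobs that wait behind them. This is non-clairvoyant scheduling with \emph{online precedence constraints}, and we study it for the total weighted completion time.

An algorithm is \emph{$c$-competitive} if its cost never exceeds $c$ times that of a best schedule computed with full information. Without further help, every deterministic algorithm loses a factor of $\Omega(n)$ on $n$ jobs, since the only valuable job may hide behind any of the visible ones. Lassota, Lindermayr, Megow, and Schl\"oter~\cite{LLMS23} showed that, for out-forests, one number per visible job removes this obstacle: the total weight that depends on the job. Sharing the machine in proportion to these numbers is $4$-competitive. Their central theorem says, more generally, that an algorithm which falls short of these shares by a factor of at most $\rho$ is $4\rho$-competitive. Their guarantees for correct weights, distorted weights, and adaptive weight orders all follow from it.

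J\"ager and Warode~\cite{JW24} later replaced the dual fitting of~\cite{LLMS23} by an induction and obtained the ratio $2$ for exact shares. Theirs is the simplest analysis under precedence constraints that we know of. We ask:
\begin{quote}
\emph{Can the guarantee of proportional sharing be read off directly from the algorithm's schedule and an optimal one?}
\end{quote}
It can, by the following observation. Take the jobs that an optimal schedule completes first. While they make up a large fraction of the algorithm's unfinished weight, the algorithm spends a large fraction of the machine on them. This cannot last long, because they contain little work.

\subsection{Problem Definition and Prediction Models}

We follow the notation of~\cite{LLMS23}. There is a finite set $J$ of jobs with processing requirements $p_j\ge0$ and weights $w_j\ge0$, and an acyclic precedence graph on $J$. If a directed path leads from $i$ to $j\neq i$, then $i$ is a \emph{predecessor} of $j$ and $j$ is a \emph{successor} of $i$. The set $S(j)$ consists of $j$ and its successors. For $X\subseteq J$, we write $p(X)$ and $w(X)$ for the total processing requirement and weight of $X$. The graph is an \emph{out-forest} if all in-degrees are at most one, and it consists of \emph{chains} if all out-degrees are at most one as well. Its \emph{width} $\omega$ is the size of a largest antichain.

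A preemptive schedule assigns rates $R_j^t\ge0$, measurable in $t\ge0$, with $\sum_j R_j^t\le1$ at all times.\footnote{Time is continuous here, whereas~\cite{LLMS23} write sums over time steps. A schedule in time steps that gives each job exactly its requirement is the special case of rates that are constant on each step.} The completion time $C_j$ is the first time at which the predecessors of $j$ are complete and $j$ has received $p_j$ units of processing. Let $U_t=\{j\mid C_j>t\}$ be the set of unfinished jobs and $W(t)=w(U_t)$ their weight. The \emph{front jobs} $F_t$ are the jobs of $U_t$ with no predecessor in $U_t$, and only they may have a positive rate. In an out-forest, the sets $S(j)$ with $j\in F_t$ partition $U_t$. The symbols $R_j^t$, $U_t$, $F_t$, and $W(t)$ always refer to the algorithm's schedule. We denote its cost $\sum_j w_jC_j$ by $\alg$ and the optimal cost by $\opt$, and we write $(x)_+=\max\{x,0\}$.

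The algorithm learns of a job and its weight once all predecessors are complete, and it does not know processing requirements in advance. It has one of two kinds of additional information.
\begin{list}{}{}
\item[\emph{Weight predictions:}] An estimate $\hW_j$ of $w(S(j))$ for each front job $j$.
\item[\emph{Weight order predictions:}] An estimate of the order of the front jobs by non-increasing $w(S(j))$.
\end{list}
\emph{Static} predictions cover only the jobs visible at the start. \emph{Adaptive} predictions are supplied whenever new jobs appear.

\subsection{Our Results}

Our contribution is a short, self-contained proof of the central theorem of~\cite{LLMS23}, stated below as Theorem~\ref{thm:rates}. The proof covers every $\rho$ and every precedence graph, and it yields the best possible constant $2\rho$. Table~\ref{tab:summary} lists the consequences. Parallel machines are treated in Appendix~\ref{app:parallel}.

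\begin{table}[tb]
\caption{Competitive ratios for out-forests. $H_k$ is the $k$th harmonic number. The bounds of~\cite{JW24} also hold for arbitrary precedence graphs that are known in advance.}
\label{tab:summary}
\begin{center}
\begin{tabular}{lllll}
\toprule
Assumption & Machines & \cite{LLMS23} & \cite{JW24} & This paper\\
\midrule
Rate condition & $1$ & $4\rho$ & -- & $2\rho$\\
Correct adaptive weights & $1$ & $4$ & $2$ & $2$\\
Correct adaptive weight order & $1$ & $4H_\omega$ & -- & $2H_\omega$\\
Rate condition & $m$ & $2+4\rho$ & -- & $2+2\rho$\\
Correct adaptive weights & $m$ & $6$ & $3$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\paragraph{Comparison with earlier proofs}
The proof in~\cite{LLMS23} sets up a time-indexed linear program for a slower machine, defines three families of dual variables, and checks their feasibility by cases.

J\"ager and Warode~\cite{JW24} use induction on the number of jobs. They cut the algorithm's schedule at the first completion and form a residual instance. They then shorten and contract a non-preemptive optimal schedule so that it fits this instance. Finally, they bound the cost saved by regrouping a double sum over pairs of jobs and applying $\sum_{i\le k}a_ia_k\ge\frac12(\sum_i a_i)^2$.

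Our proof has none of these steps. It changes neither the instance nor a schedule, it does not order the jobs, and it uses only the feasibility of the optimal schedule. It rests on one bound on the work spent on a set of jobs, inequality~\eqref{eq:level}, which is then integrated. The factor $\frac12$ is the area of a triangle, the geometric counterpart of the quadratic inequality above. The ratios $2$ and $3$ in Table~\ref{tab:summary} are due to~\cite{JW24}, and we expect that their induction can also be adapted to give $2\rho$. What we claim as new is the argument.

\subsection{Further Related Work}

Without precedence constraints, Round Robin is $2$-competitive for unit weights, and no non-clairvoyant algorithm has a smaller ratio~\cite{MPT94}. The upper bound extends to weights~\cite{KC03} and to identical machines~\cite{BBEM12}. The induction of~\cite{JW24} builds on~\cite{BBEM12}, and the dual fitting of~\cite{LLMS23} builds on Garg, Gupta, Kumar, and Singla~\cite{GGKS19}.

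J\"ager, Lindermayr, and Zondervan~\cite{JLZ26}, simplifying a framework of J\"ager, Lindermayr, and Megow~\cite{JLM25}, recently gave a concise analysis of proportional fairness in a polytope model without precedence constraints. It combines two facts: the optimal cost is concave in the processing requirements, and the instance whose requirements are the current rates has optimal cost at least $W(t)/2$. Like~\cite{JW24}, it distributes the optimal cost over auxiliary instances. We need neither fact.

Our tools are classical. Viewing the cost as an area is the two-dimensional Gantt chart of Eastman, Even, and Isaacs~\cite{EEI64}; see also Goemans and Williamson~\cite{GW00}. A triangle in this chart accounts for the factor $2$ of the offline algorithms based on Sidney decompositions~\cite{CM99,MQW03}. Comparing an algorithm's unfinished weight with what an optimal solution has finished by a given time is the idea behind the histogram proof of Feige, Lov\'asz, and Tetali~\cite{FLT04} for min-sum set cover. Happach, Hellerstein, and Lidbetter~\cite{HHL22} turned that proof into a general $4\alpha$-approximation theorem for greedy orderings. We apply this kind of comparison to processing rates.

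\section{Weight Value Predictions}

\subsection{Algorithms for Reliable Information}

The following theorem appears in~\cite[Section~5.1]{LLMS23} for out-forests, with $4\rho$ in place of $2\rho$.

\begin{theorem}\label{thm:rates}
Let $\rho>0$. Suppose that the rates of a single-machine algorithm satisfy
\begin{equation}\label{eq:rates}
w(S(j))\le\rho\cdot R_j^t\cdot W(t)\qquad\text{for all $t\ge0$ and $j\in F_t$.}
\end{equation}
Then $\alg\le2\rho\cdot\opt$, whatever the precedence graph.
\end{theorem}

We derive the guarantee for weight predictions before giving the proof. The Weighted Round Robin algorithm of~\cite{LLMS23} uses the rates
\[
R_j^t=\frac{\hW_j}{\sum_{i\in F_t}\hW_i}\qquad (j\in F_t),
\]
and it finishes the remaining jobs in any feasible order once the denominator is zero.

\begin{corollary}\label{cor:weights}
Weighted Round Robin is $2$-competitive for out-forests with correct adaptive weight predictions, and for chains with correct static weight predictions.
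\end{corollary}

\begin{proof}
With correct predictions on an out-forest, the denominator is $W(t)$. Hence~\eqref{eq:rates} holds with $\rho=1$, trivially so when $W(t)=0$. On chains, static predictions determine the adaptive ones, because the job that follows $j$ has the value $w(S(j))-w_j$.
\end{proof}

\paragraph{Full proof of Theorem~\ref{thm:rates}}
The cost of a schedule is the area under the graph of its unfinished weight, as each job contributes a rectangle of height $w_j$ and width $C_j$. We slice this area vertically for the algorithm and horizontally for a fixed optimal schedule. For $y\ge0$, let $T(y)$ be the first time at which the optimal schedule has unfinished weight at most $y$. Then
\begin{equation}\label{eq:areas}
\alg=\int_0^\infty W(t)\dd t\qquad\text{and}\qquad\opt=\int_0^\infty T(y)\dd y .
\end{equation}

Fix $y$, and let $P$ be the set of jobs that the optimal schedule has completed by time $T(y)$. Thus $p(P)\le T(y)$ and $w(J\setminus P)\le y$, and $P$ contains all predecessors of its jobs. Consider the algorithm at a time $t$ with $W(t)>0$. Each job of $P\cap U_t$ lies in $S(j)$ for some front job $j$, and this $j$ belongs to $P$. With~\eqref{eq:rates}, we get
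\begin{equation}\label{eq:share}
\rho\sum_{j\in P\cap F_t}R_j^t
\;\ge\;\sum_{j\in P\cap F_t}\frac{w(S(j))}{W(t)}
\;\ge\;\frac{w(P\cap U_t)}{W(t)}
\;\ge\;\Big(1-\frac{y}{W(t)}\Big)_+ .
\end{equation}
The algorithm spends at most $p(P)\le T(y)$ units of processing on $P$ altogether, so
\begin{equation}\label{eq:level}
\rho\cdot T(y)\;\ge\;\int_{W(t)>0}\Big(1-\frac{y}{W(t)}\Big)_+\dd t .
\end{equation}
As a function of $y\ge0$, the integrand bounds a triangle of height $1$ and base $W(t)$. Integrating~\eqref{eq:level} over $y$ and exchanging the two integrals, whose integrand is non-negative, gives
\[
\rho\cdot\opt\;\ge\;\int_0^\infty\frac{W(t)}{2}\dd t\;=\;\frac{\alg}{2}. \tag*{$\square$}
\]

\paragraph{Tightness}
For $\rho\ge1$, take $n$ independent jobs with $p_j=w_j=1$ and run each at rate $1/(\rho n)$. Then~\eqref{eq:rates} holds, $\alg=\rho n^2$, and $\opt=n(n+1)/2$. So $2\rho$ cannot be lowered.

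\paragraph{Known precedence graphs}
In a general graph the sets $S(j)$ may overlap. J\"ager and Warode~\cite{JW24} therefore partition $U_t$ into sets $S_t(j)\subseteq S(j)$, one for each front job $j$, and use the rates $w(S_t(j))/W(t)$. Our proof uses only that these sets cover $U_t$ and that $S_t(j)\subseteq S(j)$. Writing $S_t(j)$ for $S(j)$ in~\eqref{eq:share}, with $\rho=1$, thus proves their theorem that this rule is $2$-competitive.

\paragraph{A guarantee at every time}
Let $W^*(s)$ be the unfinished weight of the optimal schedule at a time $s>0$. Then
\[
W(2\rho s)\le 2\,W^*(s).
\]
Indeed, put $y=W^*(s)$, so that $T(y)\le s$. If $W(2\rho s)>2y$, then the integrand in~\eqref{eq:level} exceeds $\frac12$ on all of $[0,2\rho s]$, and hence $\rho T(y)>\rho s$, a contradiction. Optimality played no role, so the bound holds against all feasible schedules at once. Integrating it over $s$ gives exactly the constant $4\rho$ of~\cite{LLMS23}.

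\subsection{Learning-Augmented Algorithms}

As in~\cite{LLMS23}, errors in adaptive predictions enter only through $\rho$.

\begin{corollary}\label{cor:error}
Suppose that adaptive predictions on an out-forest satisfy $\alpha\, w(S(j))\le\hW_j\le\beta\, w(S(j))$ for all jobs $j$, where $0<\alpha\le\beta$. Then Weighted Round Robin is $(2\beta/\alpha)$-competitive.
\end{corollary}

\begin{proof}
While $W(t)>0$, the numerator of $R_j^t$ is at least $\alpha\,w(S(j))$, and the denominator is positive and at most $\beta\,W(t)$. So~\eqref{eq:rates} holds with $\rho=\beta/\alpha$.
\end{proof}

\section{Weight Order Predictions}\label{sec:order}

Let $j_1,j_2,\dots$ be the front jobs at time $t$ in the adaptively predicted order. The algorithm of~\cite{LLMS23} runs $j_i$ at rate $1/(i\cdot H_{|F_t|})$. These rates sum to one.

For $\epsilon>0$, say that an index $k\le i$ \emph{counts for} $i$ if $k=i$ or $(1+\epsilon)\,w(S(j_k))\le w(S(j_i))$. Let $\inv(\epsilon)$ be the largest number of indices that count for one $i$, over all times. This is the inversion measure of~\cite{LLMS23}, where we include the job $j_i$ itself, as their proof does. Put $M=\max\{1+\epsilon,\inv(\epsilon)\}$. The reduction below is theirs, and we repeat it for completeness.

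\begin{corollary}\label{cor:order}
On out-forests, this algorithm is $2H_\omega M$-competitive for every $\epsilon>0$. If the predicted order is always correct, it is $2H_\omega$-competitive.
\end{corollary}

\begin{proof}
Fix $t$ and $i$, and let $x=w(S(j_i))$. At most $M$ indices count for $i$, and their disjoint sets $S(j_k)$ have total weight at least $x$. Each other index $k\le i$ has $w(S(j_k))\ge x/M$. The first $i$ sets therefore have average weight at least $x/M$, so $ix\le M\,W(t)$. Front jobs form an antichain, so $R^t_{j_i}\ge1/(iH_\omega)$, and~\eqref{eq:rates} holds with $\rho=H_\omega M$. For a correct order, each of the first $i$ sets has weight at least $x$, and we may replace $M$ by $1$.
\end{proof}

\section{Final Remarks}

The precedence constraints enter our proof in one place: a set of jobs completed by the optimal schedule contains every front job on which its members depend. The rest is a comparison of work and of areas. We have not revisited the other results of~\cite{LLMS23}, such as their lower bounds and their robustness guarantees by time-sharing. The constant in Theorem~\ref{thm:rates} is tight, but we do not know the best constant under the corresponding rate condition on parallel machines.

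\appendix

\section{Extension to Parallel Machines}\label{app:parallel}

On $m$ identical machines, the rates satisfy $R_j^t\le1$ and $\sum_jR_j^t\le m$. We consider out-forests throughout. The next theorem appears in~\cite[Appendix~D]{LLMS23} with the bound $2+4\rho$.

\begin{theorem}\label{thm:parallel}
Let $\rho>0$. Suppose that $m\cdot w(S(j))\le\rho\cdot R_j^t\cdot W(t)$ for all times $t$ and all $j\in F_t$ with $R_j^t<1$. Then $\alg\le(2+2\rho)\cdot\opt$.
\end{theorem}

For the capped rates $\min\{1,\,m\,w(S(j))/W(t)\}$, the theorem applies with $\rho=1$ and gives the ratio~$4$. For the rates $\min\{1,\,m/(i\cdot H_{|F_t|})\}$, the inequality $ix\le M\,W(t)$ from Section~\ref{sec:order} gives the ratio $2+2H_\omega M$.

The algorithm WDEQ~\cite{BBEM12,LLMS23} also redistributes the capacity that capping leaves unused. It sets $R_j^t=\min\{1,\lambda_t\,w(S(j))\}$, where $\lambda_t$ is chosen so that the rates sum to $m$ or every front job with $w(S(j))>0$ has rate $1$. Once $W(t)=0$, it finishes the remaining jobs arbitrarily. Our argument reproves the following bound.

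\begin{theorem}[\cite{JW24}]\label{thm:wdeq}
Given correct adaptive weight predictions, WDEQ is $3$-competitive on out-forests.
\end{theorem}

\subsection{Proofs of Theorems~\ref{thm:parallel} and~\ref{thm:wdeq}}

As in~\cite{LLMS23,JW24}, we account separately for jobs that run at full speed. Write $W(t)=A(t)+B(t)$, where $A(t)$ and $B(t)$ are the sums of $w(S(j))$ over the front jobs with $R_j^t<1$ and with $R_j^t=1$, respectively. A job $k$ contributes to $B(t)$ only while $k$ or one of its predecessors runs at rate $1$. These jobs form a path, so this lasts no longer than the total processing requirement of the path. No schedule completes $k$ earlier than that, and hence
\begin{equation}\label{eq:path}
\int_0^\infty B(t)\dd t\le\opt .
\end{equation}
Define $T(y)$ and $P$ as in the proof of Theorem~\ref{thm:rates}. Equation~\eqref{eq:areas} and the properties of $P$ remain valid, except that now $p(P)\le m\,T(y)$.

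\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Let $W(t)>0$. Among the jobs counted in $A(t)$, those in $P$ have weight at least $(A(t)-y)_+$. Each of them lies in $S(j)$ for a front job $j\in P$ with $R_j^t<1$. So the algorithm processes $P$ at a total rate of at least $m\,(A(t)-y)_+/(\rho W(t))$. Integrating over $t$ and then over $y$ gives
\[
\rho\cdot\opt\;\ge\;\int_{W(t)>0}\frac{A(t)^2}{2W(t)}\dd t
\;\ge\;\int_0^\infty\Big(\frac{W(t)}2-B(t)\Big)\dd t
\;\ge\;\frac{\alg}{2}-\opt ,
\]
where we used $A^2=(W-B)^2\ge W^2-2WB$ and~\eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wdeq}]
Let $A(t)>0$. Then the rates sum to $m$. The front jobs with rate below $1$ receive $\lambda_tA(t)$ in total, so $\lambda_t\le m/A(t)$. For the front jobs $j\notin P$, the sets $S(j)$ are disjoint subsets of $J\setminus P$, so these jobs receive at most $\lambda_t y$ in total. This leaves a rate of at least $m\,(1-y/A(t))_+$ for $P$. Integrating over the times with $A(t)>0$ and then over $y$ gives $\opt\ge\frac12\int_0^\infty A(t)\dd t$. Together with~\eqref{eq:path}, we obtain $\alg=\int_0^\infty(A(t)+B(t))\dd t\le3\cdot\opt$.
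\end{proof}

\end{document}
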